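\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand \on{\overline{\nabla}}
\newcommand \tM{\overline{M}}
\newcommand \tR{\overline{R}}
\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bO{\mathbb{O}}
\newcommand \Span{\operatorname{Span}}
\newcommand \id{\operatorname{id}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \gv{\mathfrak{v}}
\newcommand \gz{\mathfrak{z}}
\newcommand \ga{\mathfrak{a}}
\newcommand \gs{\mathfrak{s}}
\newcommand \gp{\mathfrak{p}}
\newcommand \gh{\mathfrak{h}}
\newcommand \gn{\mathfrak{n}}
\newcommand \gw{\mathfrak{w}}
\newcommand \g{\mathfrak{g}}
\newcommand \so{\mathfrak{so}}
\newcommand \cA{\mathcal{A}}
\newcommand \cB{\mathcal{B}}
\newcommand \cC{\mathcal{C}}
\newcommand \cH{\mathcal{H}}
\newcommand \cK{\mathcal{K}}
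\newcommand \bz{\bar\zeta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Curvature-adapted hypersurfaces of Damek-Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface of an Einstein manifold is curvature-adapted exactly when its Ricci operator commutes with its shape operator. We prove that in a non-symmetric Damek-Ricci space, every such hypersurface is an open part of a standard horosphere or of a tube about a totally geodesic subgroup. We also describe these hypersurfaces in the quaternionic hyperbolic spaces and in the Cayley hyperbolic plane. This strengthens the theorem of Kim, Nikolayevsky and Park on the non-existence of Einstein hypersurfaces.
\end{abstract}

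\maketitle

\section{Introduction}
\label{s:intro}

The local theory of hypersurfaces is well developed in symmetric spaces. In other homogeneous spaces, classification results usually require the hypersurface to be homogeneous as well. Here we solve a local classification problem in Damek-Ricci spaces with no assumption of homogeneity, completeness, or constancy of the principal curvatures.

Damek-Ricci spaces are harmonic, hence Einstein, solvmanifolds. The Lie algebra of such a space is an extension $\gs=\ga\oplus\gv\oplus\gz$ of a generalised Heisenberg algebra $\gn=\gv\oplus\gz$ by a line $\ga$, where $\gv$ is a Clifford module over $\gz$ (see Section~\ref{ss:DR}). The symmetric ones are $\bc H^m$, $\bh H^m$ ($m\ge2$) and $\bO H^2$, with sectional curvature in $[-1,-\frac14]$.

Einstein hypersurfaces have been classified in spaces of constant curvature \cite{Fia} and in irreducible symmetric spaces; see \cite{Mon, KNP2, NP} and the references there. Related classifications are those of locally symmetric hypersurfaces of symmetric spaces \cite{KNT} and of Ricci soliton subgroups of codimension one in Damek-Ricci spaces \cite{DST}. Our starting point is the following result of Kim, Nikolayevsky and Park.

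\begin{theorem}[\cite{KNP1}] \label{th:KNP}
The induced metric on a hypersurface of a Damek-Ricci space is never Einstein.
\end{theorem}

We replace the Einstein condition by the much weaker condition $[\Ric,S]=0$, where $S$ is the shape operator. In an Einstein ambient space it says that $S$ commutes with the normal Jacobi operator, that is, that the hypersurface is \emph{curvature-adapted}. In $\bc H^m$ these are the Hopf hypersurfaces. Berndt \cite{Ber} classified the curvature-adapted hypersurfaces of $\bh P^m$, and those of $\bh H^m$ whose principal curvatures are constant. The Cayley planes were studied by Murphy \cite{Mur}. Our main result is as follows.

\begin{theorem} \label{th:main}
A connected hypersurface of a non-symmetric Damek-Ricci space is curvature-adapted if and only if, up to a left translation, it is an open part of one of the following:
\begin{enumerate}
\item the horosphere $\exp\gn$;
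\item a tube of radius $r>0$ about the totally geodesic subgroup with Lie algebra $\ga\oplus\gw\oplus\gz$, where $\gw\subsetneq\gv$ is a Clifford submodule, possibly zero.
\end{enumerate}
In particular, it has two or three distinct principal curvatures, and they are constant.
\end{theorem}

The tubes in (2) belong to the family of isoparametric hypersurfaces constructed by D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD}; what is new is that the list is complete. We obtain a sharp quantitative form of Theorem~\ref{th:KNP}.

\begin{corollary*}
Let $M$ be a connected hypersurface with $[\Ric,S]=0$ in a non-symmetric Damek-Ricci space. At every point, the largest and the smallest eigenvalues of $\Ric$ differ by at least $\frac14\dim\gv+\frac12\dim\gz$. Equality at one point holds if and only if $M$ is as in Theorem~\ref{th:main}(1).
\end{corollary*}

The proof of Theorem~\ref{th:main} uses information on $\bh H^m$, and the argument which provides it also covers $\bO H^2$. The sphere at infinity of either space carries a canonical \emph{horizontal} distribution of rank $\dim\gv$. The \emph{hyperbolic Gauss map} of a hypersurface with unit normal $\xi$ sends $x$ to the endpoint of the geodesic ray with initial velocity $\xi(x)$.

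\begin{theorem} \label{th:sym}
A connected hypersurface of $\bh H^m$, $m\ge2$, or of $\bO H^2$ is curvature-adapted if and only if one of the following holds:
\begin{enumerate}
\item it is an open part of a tube about a totally geodesic $\bh H^k$ $(0\le k<m)$ or $\bc H^m$ in $\bh H^m$, or about a point or a totally geodesic $\bO H^1$ or $\bh H^2$ in $\bO H^2$;
\item for one choice of the unit normal, the differential of its hyperbolic Gauss map takes values in the horizontal distribution.
\end{enumerate}
\end{theorem}

Class (2) contains hypersurfaces with non-constant principal curvatures (Remark~\ref{rem:env}). So the last assertion of Theorem~\ref{th:main} fails in these symmetric spaces. Also, without a completeness assumption, the list conjectured for $\bO H^2$ in \cite[Section~3]{Mur} is not exhaustive.

From \cite{KNP1} we take the division into special and general cases and the idea of applying the Codazzi equation along a distinguished vector field $T$. In \cite{KNP1} the Einstein condition is used in the special cases, in the proof that $T$ is principal, and in the final contradiction. Each of these steps needs a different argument here. The computer-assisted calculation of \cite{KNP1} is replaced by the commutator identity of Lemma~\ref{l:key}.

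\section{Preliminaries}
\label{s:pre}

\subsection{Curvature-adapted hypersurfaces}
\label{ss:ca}

Let $M$ be a smooth hypersurface of an Einstein manifold $\tM$, with a local unit normal field $\xi$. We write $\on,\nabla$ for the connections of $\tM$ and $M$, and put $\tR(X,X')=[\on_X,\on_{X'}]-\on_{[X,X']}$, $\tR_\xi=\tR(\cdot,\xi)\xi$, $S=-\on\xi$ and $H=\operatorname{Tr}S$. Scalars are identified with multiples of the identity. If $c$ is the Einstein constant of $\tM$, the Gauss and Codazzi equations give
\begin{gather}
\Ric=c-\tR_\xi+HS-S^2, \label{eq:Gauss}\\
(\nabla_{X'}S)X-(\nabla_XS)X'=\tR(X,X')\xi. \label{eq:Cod}
\end{gather}
Thus $[\Ric,S]=0$ if and only if $S$ preserves every eigenspace $L_\alpha\subset T_xM$ of $\tR_\xi$. If $X'$ is a unit vector field with $SX'=\la X'$, then \eqref{eq:Cod} implies
\begin{equation}\label{eq:dla}
X(\la)=\<(\la-S)\nabla_{X'}X'+\tR_{X'}\xi,X\>\quad\text{for } X\perp X'.
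\end{equation}

Suppose $M$ is curvature-adapted and $L_{-1}$ has constant rank. Let $T'$ be a section of $L_{-1}$ such that $ST'=\la T'$ at a point $x$. The section $ST'-\la T'$ of $L_{-1}$ vanishes at $x$. Differentiating it, and differentiating the equation $\tR_\xi T'=-T'$, we get at $x$
\begin{gather}
(\nabla_XS)T'\equiv(\la-S)\nabla_XT' \mod L_{-1}, \label{eq:dS}\\
(\tR_\xi+1)\on_XT'=\tR(T',SX)\xi+\tR(T',\xi)SX-(\on_X\tR)(T',\xi)\xi. \label{eq:dT}
\end{gather}

When $\tM$ is a Lie group with a left-invariant metric and Lie algebra $\gs$, we view vector fields as $\gs$-valued functions. For $W\in\gs$, let $N_WX$ be the covariant derivative along $X$ of the left-invariant field $W$. From the definition and the symmetry of $S$,
\begin{equation}\label{eq:Fro}
d\xi=-S-N_\xi,\qquad \<d\xi(X),X'\>-\<d\xi(X'),X\>=\<\xi,[X,X']\>
\end{equation}
for $X,X'\in T_xM$, where the bracket is that of $\gs$.

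\subsection{Damek-Ricci spaces}
\label{ss:DR}

Our reference is \cite[Chapters~3 and~4]{BTV}. Let $\gv,\gz$ be Euclidean spaces of dimensions $d_\gv,d_\gz>0$, and let $Z\mapsto J_Z\in\so(\gv)$ be a linear map on $\gz$ with $J_Z^2=-\|Z\|^2$. Let $\gs=\ga\oplus\gv\oplus\gz$ be the orthogonal sum, where $\ga$ is spanned by a unit vector $A$. The nonzero brackets are $[A,U]=\frac12U$, $[A,Z]=Z$, and $[U,U']\in\gz$ with $\<[U,U'],Z\>=\<J_ZU,U'\>$, for $U,U'\in\gv$ and $Z\in\gz$. The Damek-Ricci space $\tM$ is the simply connected group of $\gs$ with the left-invariant metric. On left-invariant fields,
\begin{multline}\label{eq:nabla}
\on_{U+Z+aA}(V+Y+sA)=-\tfrac12(J_YU+J_ZV+sU)\\
-\tfrac12[V,U]-sZ+(\tfrac12\<U,V\>+\<Z,Y\>)A.
\end{multline}
The space is symmetric exactly when $d_\gz=1$, or $d_\gz=3$ and $J_{Z_1}J_{Z_2}J_{Z_3}=\pm\id$ for an orthonormal basis of $\gz$, or $(d_\gz,d_\gv)=(7,8)$. By \eqref{eq:nabla}, a subalgebra $\ga\oplus\gv_0\oplus\gz_0$ with $J_{\gz_0}\gv_0\subset\gv_0$ defines a totally geodesic subgroup.

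We use the coordinates $\exp(q+z)\exp(tA)$, where $q\in\gv$, $z\in\gz$, $t\in\br$. Then $dq(U+Z+aA)=e^{t/2}U$ and $A=\operatorname{grad}t$. The function $-t$ is a Busemann function, whose centre we denote by $\infty$. Its Hessian is $\Delta=\operatorname{ad}_A$, and $\tR_A=-\Delta^2$.

Let $\xi=V+Y+sA$ be a unit vector with $V\ne0$. Put $v=\|V\|$, $w=\|Y\|$ and $\delta=s^2+w^2=1-v^2$. Write $Y=wy$ with $y\in\gz$ a unit vector (arbitrary if $w=0$), and put $J=J_y$. The subalgebra $\gs_4=\Span(A,V,JV,y)$ defines a totally geodesic $\bc H^2$, whose complex structure $\mathbb J$ sends $A$ to $y$ and $V$ to $JV$. Let
\[
T=\mathbb J\xi=JV+sy-wA.
\]
Then $\tR_\xi T=-T$, $\tR_T\xi=-\xi$, and $\tR_\xi=-\frac14$ on $\gs_4\cap\{\xi,T\}^\perp$.

Write $\gs_4^\perp=\gz'\oplus\gv'$ with $\gz'\subset\gz$ and $\gv'\subset\gv$. Define $j:\gz'\to\gv'$ by $jZ=J_ZV$. Its adjoint is $j^*U=[V,U]$, and $j^*j=v^2$. On $\gv'$ define
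\[
p=jj^*,\qquad \zeta=s+wJ,\qquad \bz=s-wJ,\qquad \Sigma=Jp-pJ.
\]
The operator $\Sigma$ is symmetric and anticommutes with $J$. Block matrices refer to $\gz'\oplus\gv'$, and an operator defined on one summand is extended by zero to the other. The formula for the Jacobi operator \cite[\S4.1.8]{BTV} gives, on $\gs_4^\perp$,
\begin{equation}\label{eq:Q}
\tR_\xi=-\tfrac14-\tfrac34Q,\qquad Q=\begin{pmatrix}\delta&j^*\bz\\ \zeta j&p\end{pmatrix}.
\end{equation}
Multiplying out, we find
\begin{equation}\label{eq:QQ}
Q-Q^2=w(\Sigma j+j^*\Sigma-\Sigma\bz).
\end{equation}

\begin{lemma}\label{l:hopf}
Let $\xi$ be the unit normal of a hypersurface, with $V\neq0$. Assume that $w>0$, or that $w\equiv0$ and $y$ is chosen constant. If $ST=\la T$ everywhere, then $X(\la)=0$ for all tangent vectors $X\perp T$.
\end{lemma}
\begin{proof}
We have $d\xi(T)=-\la T-N_\xi T\in\gs_4$, so $dy(T)=0$. Hence $\on_TT=\mathbb J\on_T\xi=\la\xi$, and the claim follows from \eqref{eq:dla}.
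\end{proof}

\section{Proof of Theorem~\ref{th:sym}}
\label{s:sym}

The first step follows the method of \cite{Ber}. Let $M$ be curvature-adapted. Every unit vector can be moved to $A$ by an isometry, and \eqref{eq:nabla} gives $\tR(A,Z)U=\frac12J_ZU$ and $\tR(U,Z)A=\frac14J_ZU$. So $TM=L_{-1}\oplus L_{-1/4}$. At a point $x$, choose an orthonormal basis $T_a$ of $L_{-1}$ with $ST_a=\la_aT_a$. The operators $I_a=2\tR(\xi,T_a)$ on $L_{-1/4}$ are anticommuting orthogonal complex structures. There are $3$ or $7$ of them, and their product is $\pm\id$.

Extend $T_a$ to a section of $L_{-1}$. By \eqref{eq:dT}, the $L_{-1/4}$-component of $\nabla_XT_a$ is $-I_aSX$ for $X\in L_{-1/4}$, and is zero for $X\in L_{-1}$. Take $X,X'\in L_{-1/4}$ in \eqref{eq:Cod} and pair with $T_a$. By \eqref{eq:dS} we get $4SI_aS-2\la_a(SI_a+I_aS)+I_a=0$ on $L_{-1/4}$, that is,
\begin{equation}\label{eq:cay}
(\la_a+1)(2S-1)I_a(2S-1)=(\la_a-1)(2S+1)I_a(2S+1).
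\end{equation}

Let $W_\pm\subset L_{-1/4}$ be the $(\pm\frac12)$-eigenspaces of $S$. If $\la_a\ne1$, then $I_aW_+\subset W_-$, and if $\la_a\ne-1$, then $I_aW_-\subset W_+$. If $\la_a=1$, then $I_aW_+^\perp\subset W_+$, so $\dim W_+\ge\frac12d_\gv$. Suppose some but not all of the $\la_a$ equal $1$. Then $L_{-1/4}=W_+\oplus W_-$, with summands of equal dimension, and every $I_a$ interchanges them. This is impossible, since the product of an odd number of such operators cannot be $\pm\id$. The same applies to $-1$. So at each point, either $S=\pm\id$ on $L_{-1}$, or no $\la_a$ equals $\pm1$. Let $M'$ be the open set of points of the second kind.

At a point of $M'$ put $c_a=\frac{\la_a-1}{\la_a+1}$, and label the $\mu$-eigenspace of $S$ in $L_{-1/4}$ by $b=\frac{2\mu-1}{2\mu+1}\in\br\cup\{\infty\}$. By \eqref{eq:cay}, $I_a$ maps the eigenspace labelled $b$ to the one labelled $c_a/b$. Applying the product of all the $I_a$, we see that every label is finite and nonzero, with $b^2=c_1c_2^{-1}c_3\cdots c_{d_\gz}$. Hence $b=\pm\rho$ and $c_a=\pm\rho^2$ for some $\rho>0$. No $b$ and no $c_a$ equals $1$, so $\rho\ne1$. Reversing $\xi$ inverts $\rho$, so we may assume that $\rho=e^{-r}$ with $r>0$. The principal curvatures then lie in
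\[
\{\coth r,\tanh r\}\ \text{ on } L_{-1},\qquad \{\tfrac12\coth\tfrac r2,\tfrac12\tanh\tfrac r2\}\ \text{ on } L_{-1/4}.
\]
Their multiplicities are locally constant, and $r$ is smooth. Let $X'$ be a unit principal vector field in one of the bundles $L_{-1}$, $L_{-1/4}$. Then $\tR_{X'}\xi\in\br\xi$, and the formula for $\nabla T_a$ shows that $\nabla_{X'}X'$ lies in the same bundle. By \eqref{eq:dla}, $dr$ vanishes on the other bundle. So $r$ is locally constant. By continuity of $S$ each component of $M'$ is closed, and so $M'=M$ or $M'=\varnothing$.

Suppose $M'=M$. The Jacobi field along $\exp(\tau\xi)$ with initial data $(X,-SX)$ vanishes at $\tau=r$ if $X$ lies in a $\coth$-eigenspace. If $X\ne0$ lies in a $\tanh$-eigenspace, it is nonzero there and has zero derivative. So $x\mapsto\exp(r\xi(x))$ has constant rank, and the shape operator of its image vanishes on an open set of unit normals. Hence $M$ lies on a tube about a totally geodesic submanifold $P$, whose tangent space is the parallel translate of the sum of the $\tanh$-eigenspaces.

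The operator $I_a$ preserves the two eigenspaces in $L_{-1/4}$ if $\la_a=\coth r$, and interchanges them otherwise. If all $I_a$ preserve them, then $P$ is a point, $\bh H^k$ or $\bO H^1$. Otherwise, in $\bh H^m$ exactly two of the $I_a$ interchange them. Then $TP$ is totally complex of dimension $2m$, so $P=\bc H^m$. In $\bO H^2$ both eigenspaces have dimension $4$, and exactly four of the $I_a$ interchange them, because $X,I_1X,\dots,I_7X$ is an orthogonal basis for $X\neq0$. Then $\dim P=8$, and $TP$ meets the $(-1)$-eigenspace of a normal vector, so $P\ne\bO H^1$. The only other totally geodesic submanifold of that dimension is $\bh H^2$ \cite{Wol}. Conversely, all the tubes in (1) are curvature-adapted \cite{Ber,Mur}.

It remains to show that, for an arbitrary hypersurface, condition (2) is equivalent to $S=\id$ on $L_{-1}$; the latter clearly makes it curvature-adapted. Let $S_0=(-\tR_\xi)^{1/2}$ be the shape operator of the horosphere with inner normal $\xi$. Identify the sphere at infinity with the unit sphere of $T_x\tM$, so that the horizontal space at $\xi$ is $L_{-1/4}$. A variation of geodesics with initial data $(X,-S_0X)$ keeps the endpoint fixed. So the differential of the hyperbolic Gauss map is the symmetric operator $S_0-S$. Its image lies in $L_{-1/4}$ exactly when it vanishes on $L_{-1}$. \qed

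\begin{remark}\label{rem:env}
Let $\beta(\cdot,\tau)$ be a smooth family of Busemann functions whose centres trace a regular horizontal curve. Adding a function of $\tau$, arrange that $\beta=\beta_\tau=0\ne\beta_{\tau\tau}$ at $(x_0,0)$, and solve $\beta_\tau=0$ for $\tau=\tau(x)$. The envelope $\beta(x,\tau(x))=0$ is a hypersurface near $x_0$. Its hyperbolic Gauss map takes values in the given curve, so it is curvature-adapted. Its mean curvature is $\operatorname{Tr}S_0-\|\operatorname{grad}\beta_\tau\|^2/\beta_{\tau\tau}$, and $\operatorname{grad}\beta_\tau$ is a nonzero tangent vector. Since $\beta_{\tau\tau\tau}(x_0,0)$ can be chosen freely, the mean curvature is in general not constant. For a related construction of Hopf hypersurfaces from contact curves at infinity, see \cite{IR}.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

From now on $\tM$ is non-symmetric; in particular, $d_\gz\ge2$. Let $\xi=V+Y+sA$ be the unit normal of a connected hypersurface $M$. In Section~\ref{ss:special} we treat the cases $V\equiv0$ and $Y\equiv0$. In Section~\ref{ss:gen} we show that $V$ and $Y$ cannot both be nonzero on a curvature-adapted hypersurface.

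\subsection{Special cases}
\label{ss:special}

Suppose $V=0$ on an open set. Taking $X,X'\in\gv$ in \eqref{eq:Fro} gives $Y=0$ there. So $\xi=\pm A$ and $t$ is locally constant. The level sets of $t$ are the left translates of $\exp\gn$. They are curvature-adapted, since $S=\Delta$ for $\xi=A$.

\begin{proposition}\label{p:noz}
The tubes in Theorem~\ref{th:main}(2) are curvature-adapted. A connected curvature-adapted hypersurface with $Y\equiv0$ is as in Theorem~\ref{th:main}(1) or (2).
\end{proposition}

\begin{proof}
The map $(q,z,t)\mapsto(q,t)$ is a Riemannian submersion onto the real hyperbolic space with metric $dt^2+e^{-t}\|dq\|^2$. Hence the tube of radius $r$ has the equation $\|q^\perp\|=2\sinh(\frac r2)e^{t/2}$, where $\perp$ denotes the component orthogonal to $\gw$. Its inner normal is $V+sA$, with $s=\tanh\frac r2$ and $V=-\frac{v^2}{2s}e^{-t/2}q^\perp$. Therefore
\begin{equation}\label{eq:tube}
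d\xi(U+Z+aA)=-\tfrac{v^2}{2s}U^\perp-\tfrac a2V.
\end{equation}
By \eqref{eq:Fro} and \eqref{eq:nabla}, the principal curvatures are as follows (compare \cite{DD}):
\begin{equation}\label{eq:pc}
\begin{aligned}
\tfrac{1+s^2}{2s}&\quad\text{on } \{sZ+J_ZV : Z\in\gz\},\\
\tfrac s2&\quad\text{on } \gw\oplus\br(sV-v^2A)\oplus\{v^2Z-sJ_ZV: Z\in\gz\},\\
\tfrac1{2s}&\quad\text{on } \gv\cap(\gw\oplus\br V\oplus J_\gz V)^\perp.
\end{aligned}
\end{equation}
For any unit vector $V+sA$ with $V\ne0$, equation \eqref{eq:Q} gives $L_{-1}=\{sZ+J_ZV: Z\in\gz\}$ and $\xi^\perp=L_{-1}\oplus L_{-1/4}$. So the tube is curvature-adapted.

Conversely, let $M$ be curvature-adapted with $Y\equiv0$, and consider the open set where $V\ne0$. Every left-invariant field $Z\in\gz$ is tangent to $M$, so \eqref{eq:nabla} gives $SZ=sZ+\frac12J_ZV$. Projecting to $L_{-1}$ we obtain
\[
s\,S(sZ+J_ZV)=\tfrac12(1+s^2)(sZ+J_ZV).
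\]
Thus $s\ne0$, and $S=\frac{1+s^2}{2s}$ on $L_{-1}$. Lemma~\ref{l:hopf}, applied with two orthogonal choices of $y$, shows that $s$ is locally constant on this set. By connectedness $s^2$ is constant on $M$. The case $s^2=1$ was treated above, so we assume $0<s<1$.

By \eqref{eq:Fro} and \eqref{eq:nabla}, $d\xi(Z)=0$ and $d\xi(J_ZV)=-\frac{v^2}{2s}J_ZV$. Then the second equation of \eqref{eq:Fro} gives $\<d\xi(X),J_ZV\>=-\frac{v^2}{2s}\<X,J_ZV\>$ for all tangent $X$. Define $f:M\to\gv$ by $f=q+2sv^{-2}e^{t/2}V$. For a tangent vector $X=U+Z+aA$, the vector
\[
e^{-t/2}df(X)=U+sv^{-2}aV+2sv^{-2}d\xi(X)
\]
is orthogonal to $V$ and to $J_\gz V$.

Work near a point where $f$ has locally constant rank, and let $P\subset\gv$ be its local image. The map $(f,V/v,z,t)$ is an immersion, since $q$ can be recovered from it. It takes values in the product of the unit normal bundle of $P$ with $\gz\times\br$, which has the same dimension as $M$. So the vectors $V/v$ fill an open set of unit normals. It follows that the normal and tangent spaces of $P$ are $J_\gz$-invariant.

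We now argue as for quaternionic submanifolds \cite{Gra}. The second fundamental form $h$ of $P$ satisfies $h(J_ZX,X')=J_Zh(X,X')$. For orthonormal $Z_1,Z_2$, the vector $h(J_{Z_1}X,J_{Z_2}X')$ therefore equals both $J_{Z_1}J_{Z_2}h(X,X')$ and $J_{Z_2}J_{Z_1}h(X,X')$. Hence $h=0$, and $P$ is open in $q_0+\gw$ for a proper submodule $\gw$. The distance from $q$ to $q_0+\gw$ is $2sv^{-1}e^{t/2}$, so $M$ locally lies on a left translate of a tube.

By \eqref{eq:tube}, $e^{-t/2}df$ is then the orthogonal projection to $\gw\subset T_xM$. Thus its singular values lie in $\{0,1\}$ on a dense subset of $M$, and hence everywhere. So $f$ has constant rank, the argument applies near every point, and $q_0+\gw$ is the same throughout $M$.
\end{proof}

\subsection{General case}
\label{ss:gen}

Suppose that $M$ is curvature-adapted and $v,w>0$. We will reach a contradiction, shrinking $M$ when necessary.

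The operator $K=v^{-2}j^*Jj$ on $\gz'$ is skew-symmetric. Let
\[
\gz_1=\ker(K^2+1)=\{Z\in\gz' : JjZ\in j\gz'\}.
\]
On $\gz_1$ we have $Jj=jK$. The dimension $d_1$ of $\gz_1$ is even, and we may assume it constant. Let $\gz_F=\gz'\cap\gz_1^\perp$, $\gv_F=j\gz_F+Jj\gz_F$ and $F=\gz_F\oplus\gv_F$. Then $\dim\gv_F=2\dim\gz_F$, and there is an orthogonal decomposition
\[
\gs_4^\perp=F\oplus(\gz_1\oplus j\gz_1)\oplus\gp,\qquad \gp=\gv'\cap\ker p\cap\ker pJ.
\]
Its three summands are invariant under $j$, $j^*$ and $J$. On the last two, $\Sigma=0$, so $Q^2=Q$ by \eqref{eq:QQ}. On $\gp$ we have $Q=0$.

The operator $\Sigma$ is invertible on $\gv_F$. Indeed, let $U\in\gv_F$ and $\Sigma U=0$. Then $Jj(j^*U)=pJU\in j\gz'$, so $j^*U\in\gz_1\cap\gz_F=0$. Thus $pU=pJU=0$, and $U=0$. Next, suppose $Q-Q^2$ annihilates $Z+U\in F$. By \eqref{eq:QQ}, $\delta U=\zeta jZ$, and then $0=j^*\Sigma\zeta jZ=wv^4(K^2+1)Z$. So $Z=U=0$.

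Therefore $F$ is the sum of the eigenspaces $L_\alpha$ with $\alpha\ne-1,-\frac14$ (compare \cite[\S4.2]{BTV}), and $L_{-1}\subset\br T\oplus\gz_1\oplus j\gz_1$. Both $F$ and $L_{-1}$ are smooth $S$-invariant bundles.

If $d_1>0$, choose a unit section $Z_1$ of $\gz_1$ and put $Z_2=KZ_1$. Then
\begin{equation}\label{eq:quat}
JJ_{Z_1}V=J_{Z_2}V,\qquad J_{Z_1}J_{Z_2}V=JV.
\end{equation}
Let $\gz^+=\Span(y,Z_1,Z_2)$, and let $\gz^-$ be its orthogonal complement in $\gz$. Let $\gv^\pm$ be the $(\pm1)$-eigenspaces of the symmetric involution $-JJ_{Z_1}J_{Z_2}$. They are preserved by $J_{\gz^+}$ and interchanged by $J_{\gz^-}$, and $V\in\gv^+$. A form of the next lemma appears in \cite[Section~3.2]{KNP1}.

\begin{lemma}\label{l:F}
If $d_1>0$, then $\gv^-=j\gz^-+Jj\gz^-$. In all cases, $F\ne0$.
\end{lemma}
\begin{proof}
Let $U\in\gv^-$ be orthogonal to $j\gz^-+Jj\gz^-$, and hence to $J_\gz V+JJ_\gz V$. Differentiate the first equation of \eqref{eq:quat} and pair the result with $U$. Since $JJ_{Z_1}=-J_{Z_2}$ on $\gv^-$, we get $\<dy,[J_{Z_1}V,U]\>+2\<dV,J_{Z_2}U\>=0$. As $[J_{Z_1}V,U]\in\gz^-$, the tangent vector
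\[
\nu(U)=2J_{Z_2}U+w^{-1}[J_{Z_1}V,U]
\]
is orthogonal to the image of $d\xi$. The same holds for $\nu(JU)$. By \eqref{eq:Fro}, $0=\<\xi,[\nu(U),\nu(JU)]\>=-4w\|U\|^2$. This proves the first claim.

If $F=0$, then $\gz_1=\gz'\ne0$ and $\gv^-=j\gz^-$. If $d_\gz=3$, then $\gv^-=0$ and $\tM$ is symmetric. If $d_\gz>3$, then $d_\gv=2\dim\gv^-=2d_\gz-6$. For Clifford modules, $d_\gv\ge8$ when $d_\gz\ge4$, and $d_\gv\ge2d_\gz$ when $d_\gz\ge8$. So $(d_\gz,d_\gv)=(7,8)$, and again $\tM$ is symmetric.
\end{proof}

\begin{lemma}\label{l:key}
At a point $x$, let $T'\in L_{-1}$ satisfy $ST'=\la T'$ and $\<T',T\>=1$. If $T'=T$ or $d_1\ge4$, then on $F$ we have
\begin{equation}\label{eq:key}
[\Sigma(\zeta-2\la),S]=\tfrac12[Q,\Sigma].
\end{equation}
Consequently, for $Z\in\gz_F$, the $\gv$-component of $SZ$ is
\begin{equation}\label{eq:S10}
(SZ)_\gv=-\tfrac12(\zeta-2\la)^{-1}\zeta jZ.
\end{equation}
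\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection to $F$. Define endomorphisms of $F$, depending linearly on $W\in\gs$, by
\begin{align*}
\cA_WX&=\pi\tR(W,X)\xi,\\
\cB_WX&=(\tR_\xi+1)^{-1}\pi\big(\tR(W,SX)\xi+\tR(W,\xi)SX-(\on_X\tR)(W,\xi)\xi\big),\\
\cC_WX&=-\tfrac43\pi\big((\on_W\tR)(X,\xi)\xi-\la\tR(X,W)\xi-\la\tR(X,\xi)W\big).
\end{align*}
Let $\dot S=\pi(\nabla_{T'}S)|_F$, a symmetric operator. Equations \eqref{eq:Cod}, \eqref{eq:dS}, \eqref{eq:dT} and the derivative of $[S,\tR_\xi]=0$ along $T'$ give
\begin{equation}\label{eq:two}
\dot S=(\la-S)\cB_{T'}-\cA_{T'},\qquad [\dot S,Q]=[\cC_{T'},S].
\end{equation}

Suppose $d_1\ge4$. Extend any unit $Z_1\in\gz_1$ to an orthonormal set $Z_1$, $Z_2=KZ_1$, $Z_3$, $Z_4=KZ_3$ in $\gz_1$. Let $\varphi$ act as $-J_{Z_1}J_{Z_2}J_{Z_3}J_{Z_4}$ on $\gv$, as $-\id$ on the span of the $Z_i$, and as the identity on its orthogonal complement in $\ga\oplus\gz$. This is an orthogonal automorphism of $\gs$, so it preserves $\tR$ and $\on\,\tR$. By \eqref{eq:quat}, $\varphi V=V$. Hence $\varphi$ fixes $\xi$ and every vector of $F$, and it negates $Z_1$ and $jZ_1$. It follows that $\cA_W,\cB_W,\cC_W$ vanish for $W\in\gz_1\oplus j\gz_1$. So in both cases of the lemma we may replace $T'$ by $T$ on the right-hand sides of \eqref{eq:two}. We now compute the three operators.

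\emph{The operator $\cB_T$.} By \eqref{eq:dT}, $\cB_TX=\pi\on_XT$. Regard $T$ as a function of the unit vector $\xi\in\gs$, and let $B$ be its differential restricted to $F$. From the definition of $T$ and from \eqref{eq:nabla}, on $F$ we have
\[
B=\frac1w\begin{pmatrix}s&0\\ j&wJ\end{pmatrix},\quad
N_\xi=-\frac12\begin{pmatrix}2s&j^*\\ j&\zeta\end{pmatrix},\quad
N_T=\frac12\begin{pmatrix}2w&-j^*J\\ Jj&-J\zeta\end{pmatrix}.
\]
By \eqref{eq:Fro}, $\cB_T=D-BS$, where $D=N_T-BN_\xi=w^{-1}Q\Delta$. Using $\zeta p-p\zeta=p\bz-\bz p=w\Sigma$ we obtain
\begin{equation}\label{eq:BD}
wBQ=sQ+w\Sigma,\qquad 2wDQ=2Q\Delta Q=Q^2+\delta Q+w\Sigma\bz.
\end{equation}
In particular, $BQ$ and $DQ$ are symmetric.

\emph{The operator $\cA_T$.} Differentiate the identity $\tR(T,\xi)\xi=-T$ on the unit sphere of $\gs$ in a direction $X\in F$. This gives $\tR(T,X)\xi+\tR(T,\xi)X=-\frac34CX$, where
\[
C=(1-Q)B=\begin{pmatrix}j^*Jj&-j^*J\bz\\ -J\zeta j&(1-p)J\end{pmatrix},\qquad C+C^*=\Sigma.
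\]
By the first Bianchi identity, $\pi\tR(T,\xi)|_F=\cA_T-\cA_T^*$. Hence $2\cA_T-\cA_T^*=-\frac34C$, and so $\cA_T=-\frac14(C+\Sigma)$. With \eqref{eq:BD} this gives
\begin{equation}\label{eq:A}
\cA_TQ-(\cA_TQ)^*=\tfrac12[Q,\Sigma].
\end{equation}

\emph{The operator $\cC_T$.} This is the covariant derivative of $-\frac43\tR_\xi$ along any curve with velocity $T$, when $\xi$ is extended along the curve with $\on_T\xi=-\la T$. By \eqref{eq:nabla}, the derivative of such a field, as an $\gs$-valued function, is
\begin{equation}\label{eq:xidot}
\dot\xi=(s-\la)T-\tfrac12wV+\tfrac12v^2y.
\end{equation}
We can therefore choose the extension with values in $\gs_4$, so that $J$ and $\gs_4^\perp$ stay constant. Then $\dot\jmath=-((s-\la)J+\frac12w)j$ and $\dot\zeta=(s-\la)J\zeta+\frac12v^2J$. On left-invariant fields in $\gs_4^\perp$, the operator $\on_T$ acts as $\Gamma=\frac12\left(\begin{smallmatrix}0&j^*J\\ Jj&-sJ\end{smallmatrix}\right)$. Omitting the entries determined by symmetry, we have
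\begin{align*}
\dot Q&=\begin{pmatrix}wv^2&*\\ \frac12(v^2J-w\zeta)j&-(s-\la)\Sigma-wp\end{pmatrix},\\
[\Gamma,Q]&=\begin{pmatrix}-wv^2&*\\ \frac12(w\zeta-pJ)j&-wJpJ\end{pmatrix}.
\end{align*}
Since $pj=v^2j$ and $p+JpJ=\Sigma J$, their sum is
\begin{equation}\label{eq:C}
\cC_T=\tfrac12(\Sigma j+j^*\Sigma)-\Sigma(\zeta-\la).
\end{equation}

Multiply the first equation of \eqref{eq:two} by $Q$ on the right and subtract the adjoint. The term quadratic in $S$ is $SBQS$, which is symmetric and so cancels. The second equation of \eqref{eq:two} and \eqref{eq:A} then give
\[
[DQ-\la BQ-\cC_T,S]=\tfrac12[Q,\Sigma].
\]
By \eqref{eq:QQ}, \eqref{eq:BD} and \eqref{eq:C}, the operator $DQ-\la BQ-\cC_T$ differs from $\Sigma(\zeta-2\la)$ by a polynomial in $Q$. This proves \eqref{eq:key}. Applying \eqref{eq:key} to $Z\in\gz_F$ gives $\Sigma(\zeta-2\la)(SZ)_\gv=-\frac12\Sigma\zeta jZ$. Both $\Sigma$ and $\zeta-2\la$ are invertible on $\gv_F$, so \eqref{eq:S10} follows.
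\end{proof}

\begin{proposition}\label{p:T}
The vector $T$ is principal at every point of $M$.
\end{proposition}

\begin{proof}
If $d_1=0$, then $L_{-1}=\br T$. Suppose $d_1\ge4$. Since $F\ne0$, equation \eqref{eq:S10} determines $\la$. So all eigenvectors of $S$ in $L_{-1}$ which are not orthogonal to $T$ have the same eigenvalue, and $T$ is principal.

Let $d_1=2$, and suppose $T$ is not principal at $x_0$. By Lemma~\ref{l:F}, $F=\gz^-\oplus\gv^-$, with $l=\dim\gz^->0$ and $\dim\gv^-=2l$. At each $x$, the complement $\gh_x=F_x^\perp=\ga\oplus\gv^+\oplus\gz^+$ is a subalgebra, and $\cH_x=x\exp\gh_x$ is a totally geodesic $\bh H^m$ with $m\ge2$. Translate $x_0$ to the identity and put $\cH=\cH_{x_0}$. From now on $\gz^\pm,\gv^\pm$ are taken at $x_0$.

\emph{Step 1: a space of Killing fields.} The group $G=\mathrm{Spin}(\gz)\ltimes\tM$ acts isometrically on $\tM$. Since $\gh_x$ is determined by an oriented $3$-plane in $\gz$, the map $\Phi:x\mapsto\cH_x$ is a smooth map to the $G$-orbit of $\cH$. The automorphism of $\gs$ which is $\id$ on $\gh_{x_0}$ and $-\id$ on $F_{x_0}$ splits the Lie algebra of $G$ into eigenspaces
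\[
\g^+=\so(\gz^+)\oplus\so(\gz^-)\oplus\gh_{x_0},\qquad \g^-=\mathfrak m\oplus\gv^-\oplus\gz^-,
\]
where $\mathfrak m\cong\operatorname{Hom}(\gz^+,\gz^-)$ is the off-diagonal part of $\so(\gz)$. Along $\cH$, the Killing fields from $\g^+$ are tangent and those from $\g^-$ are normal. The stabiliser of $\cH$ has Lie algebra $\g^+$, so the tangent space to the orbit at $\cH$ is $\g^-$.

We claim that $\ker d\Phi_x=\gh_x\cap T_xM$. The spectral subspace $F_x$ of $\tR_\xi|_{\xi^\perp}$ extends smoothly to all unit vectors near $\xi(x)$. This extension agrees with $F$ along $M$, and it is constant on the unit vectors of $\gh_x$. If $X\in\gh_x\cap T_xM$, then $d\xi(X)\in\gh_x$ by \eqref{eq:Fro}. So the derivative of $\gh_x$ along $X$ vanishes, and $d\Phi(X)=0$.

For the converse, take a curve $x(\tau)$ in $M$ with initial velocity $X$; we may assume that $\cH_{x(0)}=\cH$. Write $x(\tau)=g(\tau)\gamma(\tau)$, where $\cH_{x(\tau)}=g(\tau)\cH$, $\gamma(\tau)\in\cH$, $g(0)=1$ and $g'(0)=\eta=d\Phi(X)\in\g^-$. Then $\eta(x(0))$ is the $F$-component of $X$. This proves the claim.

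So $\Phi$ has constant rank $3l$. Its local fibre $M_0$ through $x_0$ is a connected hypersurface of $\cH$ with normal $\xi$. The image $\cK\subset\g^-$ of $d\Phi_x$ is the same for all $x\in M_0$, and $\dim\cK=3l$.

For $x\in M_0$ and $X\in F_x$, we have $X=\eta(x)$ and $\gamma'(0)=0$ in the above notation. Since $g(\tau)_*^{-1}\xi(x(\tau))$ is tangent to $\cH$, the vector $\on_X\xi-\on_\xi\eta$ is tangent to $\cH$. Hence, for $\eta,\eta'\in\cK$,
\[
\<S\eta,\eta'\>=-\<\on_\xi\eta,\eta'\>=\<\on_{\eta'}\eta,\xi\>\quad\text{along } M_0.
\]
As $S$ is symmetric, every field in $[\cK,\cK]\subset\g^+$ is tangent to $M_0$. These fields also annihilate $t$, because they lie in $\so(\gz)\oplus\gn$.

\emph{Step 2: a common zero.} The hypersurface $M_0\subset\cH$ is curvature-adapted, and its shape operator is not scalar on $L_{-1}$ at $x_0$. By Section~\ref{s:sym}, $M_0$ is an open part of a tube about a totally geodesic $P=\bc H^m$. Up to sign, $S|_{L_{-1}}$ has a simple eigenvalue $\coth r$ and a double eigenvalue $\tanh r$. The fields in $[\cK,\cK]$ are tangent to the focal submanifold $P$.

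Suppose $\infty$ lies in the ideal boundary of $P$. The centre of $\mathrm U(m,1)\subset\mathrm{Sp}(m,1)$ acts on $\cH$ fixing $P$ pointwise, so it fixes $\infty$ and preserves $t$. Along a unit speed geodesic $\gamma$ normal to $P$, its Killing field is $\sinh\tau$ times a nonzero parallel field in the $(-1)$-eigenspace of $\tR_{\gamma'}$. On $M_0$ it therefore spans the simple eigenspace in $L_{-1}$, which is thus orthogonal to $A$. But the projection of $A$ to $L_{-1}$ is $-wT$. So $T$ lies in the double eigenspace, contrary to our assumption.

Hence $\infty$ is not in the ideal boundary of $P$. Then $t|_P$ tends to $-\infty$ at infinity and attains a maximum at some point $o$. There $A$ is normal to $P$, so the Hessian $-\Delta$ is negative definite on $T_oP$. Thus $o$ is an isolated critical point of $t|_P$, and every field in $[\cK,\cK]$ vanishes at $o$.

Apply the left translation by $o^{-1}\in\cH$, which preserves $\g^\pm$. We get
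\begin{equation}\label{eq:KK}
[\cK,\cK]\subset\so(\gz^+)\oplus\so(\gz^-).
\end{equation}
The $(-1)$-eigenspace in $T_o\cH$ of the unit normal $A$ is $\gz^+$, and it meets $T_oP$ in a plane. This plane is preserved by $[\cK,\cK]$. So $\gz^+$ has an orthonormal basis $e_1,e_2,e_3$ such that $[\cK,\cK]e_1=0$.

\emph{Step 3: counting dimensions.} Let $\cK_0$ be the projection of $\cK$ to $\mathfrak m$, let $\cK_1$ be the projection of $\cK\cap\gn$ to $\gv^-$, and let $\cK_2=\cK\cap\gz^-$. Their dimensions add up to $3l$.

By \eqref{eq:KK}, $[\cK_1,\cK_1]=0$. So the four subspaces $\cK_1$ and $J_{e_a}\cK_1$ of $\gv^-$ are mutually orthogonal, and $\dim\cK_1\le l/2$. Also by \eqref{eq:KK}, $\cK_0$ annihilates $\cK_2$. So $\cK_0\subset\operatorname{Hom}(\gz^+,\gz^-\cap\cK_2^\perp)$, a space of dimension $3u$, where $u=l-\dim\cK_2$. On this space, the skew-symmetric form
\[
\<[\phi,\phi']e_1,e_2\>=\<\phi e_1,\phi'e_2\>-\<\phi'e_1,\phi e_2\>
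\]
has rank $2u$, and it vanishes on $\cK_0$. Hence $\dim\cK_0\le2u$. Altogether, $3l\le2u+\frac12l+(l-u)\le\frac52l$, a contradiction.
\end{proof}

We can now finish the general case. By Proposition~\ref{p:T}, $ST=\la T$ for a smooth function $\la$, and Lemma~\ref{l:key} applies at every point. By \eqref{eq:xidot},
\begin{equation}\label{eq:flow}
T(v^2)=-wv^2,\qquad T(s)=(\la-s)w.
\end{equation}
In particular, we may assume that $3v^2\ne2$.

The upper left block of $[Q,S]=0$ says that $Z\mapsto j^*\bz(SZ)_\gv$ is symmetric on $\gz_F$. By \eqref{eq:S10} this operator is $-\frac12\delta j^*(\zeta-2\la)^{-1}j$, whose skew-symmetric part is a nonzero multiple of $K$. So $K=0$ on $\gz_F$.

For a unit $Z\in\gz_F$, the vectors $E_0=Z$, $E_1=jZ/v$, $E_2=JjZ/v$ are then orthonormal, and their span is invariant under $j,j^*,J$. Put $\kappa=s-2\la$. On this span, $\Sigma E_1=v^2E_2$, $\Sigma E_2=v^2E_1$, and
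\[
Q=\begin{pmatrix}\delta&vs&vw\\ vs&v^2&0\\ vw&0&0\end{pmatrix},\qquad
\Sigma(\zeta-2\la)=v^2\begin{pmatrix}0&0&0\\ 0&w&\kappa\\ 0&\kappa&-w\end{pmatrix}.
\]
Every symmetric matrix $(a_{ik})_{0\le i,k\le2}$ commuting with $Q$ satisfies
\begin{equation}\label{eq:comm}
va_{12}=wa_{01}-sa_{02},\qquad s(a_{11}-a_{22})=va_{01}-2wa_{12}.
\end{equation}
The first relation is the $(1,2)$ entry of the commutator. The second follows on eliminating $a_{00}$ from the $(0,1)$ and $(0,2)$ entries.

Take $a_{ik}=\<SE_i,E_k\>$. By \eqref{eq:S10} and the first relation in \eqref{eq:comm},
\[
(a_{01},a_{02},a_{12})=-\frac{\big(v(s\kappa+w^2),\ vw(\kappa-s),\ w\delta\big)}{2(\kappa^2+w^2)}.
\]
The $(1,2)$ entry of \eqref{eq:key} is
\begin{equation}\label{eq:12}
2wa_{12}-\kappa(a_{11}-a_{22})=\tfrac12v^2.
\end{equation}
Multiplying by $s$ and using \eqref{eq:comm} we get $2\delta(s+\kappa)=v^2(\kappa-s)$, that is,
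\begin{equation}\label{eq:la}
\la=\frac{2s(1-v^2)}{2-3v^2}.
\end{equation}
(For Einstein hypersurfaces, the vanishing of $K$ on $\gz_F$ and this value of $\la$ were found in \cite{KNP1}.) If $s=0$ at some point, then $\la=\kappa=0$, and \eqref{eq:12} reads $-w^2=\frac12v^2$, which is false. So $s$ and $\la$ are nowhere zero. From \eqref{eq:flow} and \eqref{eq:la},
\begin{equation}\label{eq:Ts}
T(s)=\frac{swv^2}{2-3v^2},\qquad T(\la)=-\frac{\la wv^4}{(1-v^2)(2-3v^2)}\ne0.
\end{equation}

By Lemma~\ref{l:hopf}, $T$ is therefore the unit normal to the level hypersurfaces of $\la$ in $M$. Hence $\nabla T$ is symmetric on $T^\perp$, and so $\cB_T=D-BS$ is symmetric on $F$. The operator $S'=wQ^{-1}S$ on $F$ is symmetric and commutes with $Q$. By \eqref{eq:BD}, $w\cB_T=Q\Delta-sS-\Sigma S'$, so
\[
[Q,\Delta]=[\Sigma,S'].
\]
Now take $a_{ik}=\<S'E_i,E_k\>$. The off-diagonal entries of this equation give $a_{01}=\frac w{2v}$, $a_{02}=\frac s{2v}$ and $a_{11}=a_{22}$. Then \eqref{eq:comm} yields $v^2=2(w^2-s^2)$, that is,
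\[
4s^2=2-3v^2\quad\text{on } M.
\]
By \eqref{eq:Ts}, the derivative of the left-hand side along $T$ is $2wv^2$. By \eqref{eq:flow}, that of the right-hand side is $3wv^2$. This contradiction excludes the general case.

Thus, on a curvature-adapted hypersurface, $V=0$ on the open set where $Y\ne0$. By Section~\ref{ss:special} this set is empty. Proposition~\ref{p:noz} and \eqref{eq:pc} now complete the proof of Theorem~\ref{th:main}. \qed

\begin{proof}[Proof of the Corollary]
Take principal vectors in $L_{-1}$ and $L_{-1/4}$, with principal curvatures $\la$ and $\mu$. By \eqref{eq:Gauss}, their Ricci curvatures differ by
\begin{equation}\label{eq:gap}
\tfrac34+(\la-\mu)(H-\la-\mu).
\end{equation}
By Theorem~\ref{th:main} and \eqref{eq:pc}, we can take $\la=\frac{1+s^2}{2s}$ and $\mu=\frac s2$, with $0<s<1$ for a tube and $s=1$ for a horosphere. Then $\la-\mu=\frac1{2s}$. The number $H-\la-\mu$ is the sum of $d_\gz-1$ terms equal to $\la\ge s$ and $d_\gv-1$ terms which are at least $\frac s2$. So \eqref{eq:gap} is at least $\frac12d_\gz+\frac14d_\gv$, and the inequality is strict if $s<1$. A horosphere has exactly two Ricci eigenvalues and gives equality.
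\end{proof}

\begin{remark}
Theorem~\ref{th:sym} also recovers Theorem~\ref{th:KNP} for $\bh H^m$ and $\bO H^2$; the remaining space $\bc H^m$ is covered by \cite{Mon}. For the tubes, all principal curvatures are positive and the largest is $\la=\coth r$, so \eqref{eq:gap} is positive. In case (2), take $\la=1$ and $\mu=\frac12$. The Einstein condition then forces $H=0$, and $S^2=\frac14$ on $L_{-1/4}$. Since $\dim W_+\ge\frac12d_\gv$, this gives $H\ge d_\gz$, a contradiction.
\end{remark}

\end{document}
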